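# A short proof of the Kubo formula in semifinite von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Lein proved the Kubo formula for an unbounded Hamiltonian affiliated with a semifinite von Neumann algebra. We give a short proof under weaker hypotheses. We replace the driving field by a sequence of kicks. Between kicks, both the graph norm and the instantaneous equilibrium state are conserved. The first fact gives the dynamics and its weak-field limit. The second makes the response a telescoping sum. We also recover the other main results of De Nittis and Lein: the Liouville equation, the adiabatic limit and the Kubo–Středa formula.

## 1. Introduction

### Known results

Kubo's formula [Ku] gives the first-order response of an equilibrium state to an external field. Bellissard, van Elst and Schulz-Baldes [BES] developed its operator-algebraic form for disordered systems. Bouclet, Germinet, Klein and Schenker [BGKS] derived it from the Liouville equation for ergodic magnetic Schrödinger operators. Dombrowski and Germinet [DG] simplified that derivation using noncommutative $L^p$-spaces, while importing the analysis of the propagator from [BGKS].

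De Nittis and Lein [DL] proved the abstract theorem considered here. I know of no simpler published proof in that generality; see [HT] for a survey. As in [BGKS, DG, DL], the field tends to zero before the switching rate does. Estimates uniform in the switching rate are a different problem [HT, DEF].

### What is new

We prove the Kubo formula [DL, Theorem 2.3.3], together with [DL, Theorems 2.2.3, 2.4.1, 2.4.2 and Corollary 2.3.4]. We use no lemma from [BGKS, DG, DL] and no existence theorem for time-dependent evolution equations. The proof of the Kubo formula, including the construction of the dynamics, is Section 3.

| Step | In [DL] | Here |
|---|---|---|
| Propagator | Yosida's theorem, estimates extracted from its proof, and a verification using a spectral gap (§5.2.3) | The bound (7), which follows from a group law |
| Weak-field limit | A separate analysis (§5.3) | The same bound |
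| Comparison of the two evolutions | Differentiation of the dynamics in $L^p$, using generalized commutators (§§3.3, 5.2.4, 6.1.2) | A finite telescoping sum |
| Products with $H$ or a current | Repeated checks of $\mathcal T$-dense domains | The definition (1) |
| Liouville equation | Differentiation under an integral, then duality for uniqueness (§6.1.2) | One equivalence, giving existence and uniqueness |
| Kubo–Středa formula | A Leibniz rule for $H\rho$ (Lemma 6.1.1) and energy cutoffs | The derivative of a resolvent identity |

Several hypotheses also disappear:

- the spectral gap;
- the infinitesimal boundedness of the currents and the vanishing of high commutators;
- positivity and boundedness of $\rho$, and differentiability of $H\rho$;
- condition (ii) in the definition of a current-type observable;
- boundedness of the spectral set in the Kubo–Středa formula.

Section 6 checks that the hypotheses of [DL] imply ours.

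### Credit for the ingredients

The comparison formula (3), and its use to compute the response, come from [BGKS]. Step approximations with slowly varying norms, and the use of convexity to obtain strong continuity, go back to Kato [Ka]. Inserting a resolvent in a product is a recurring device in [BGKS, DL]; we make it a definition. Lemma 4(a) is known [dPS, DG], and we include its proof. The double-commutator identity in Section 5 is standard [BES, BGKS].

## 2. Setting and results

### The algebra

Let $\mathcal A\subset B(\mathcal H)$ be a von Neumann algebra with a faithful normal semifinite trace $\mathcal T$. No separability is assumed. Throughout, $1\le r<\infty$ and $L^r=L^r(\mathcal A,\mathcal T)$.

We use the following basic facts of noncommutative integration [N, T].

- The $\mathcal T$-measurable operators form a $*$-algebra containing the Banach spaces $L^r$.
- Hölder's inequality and cyclicity of the trace hold, and the adjoint is isometric.
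- Projections of finite trace span a dense subspace of $L^r$, and $L^r$ is reflexive for $r>1$.
- For $B\in L^1$, the functional $S\mapsto\mathcal T(SB)$ is $\sigma$-weakly continuous on $\mathcal A$.

Call a unitary $W$ on $\mathcal H$ a *symmetry* if $\operatorname{Ad}_W(A)=WAW^*$ is a trace-preserving automorphism of $\mathcal A$. Then $\operatorname{Ad}_W$ is isometric on every $L^r$. Every unitary in $\mathcal A$ is a symmetry.

### The Hamiltonian and observables

Let $H$ be self-adjoint and affiliated with $\mathcal A$. Put
$$R=(H+i)^{-1},\qquad D=D(H),\qquad \|\psi\|_D=\|(H+i)\psi\|.$$
Thus $D$ is a Hilbert space. We also write $\|\cdot\|_D$ for the operator norm on $D$. Let $\alpha_t=\operatorname{Ad}_{e^{-itH}}$, and let $\mathcal L$ be its generator on $L^r$.

If $J$ is closed and affiliated, and $S\in\mathcal A$ has range in $D(J)$, then $JS\in\mathcal A$ by the closed graph theorem. In particular, every $S\in\mathcal A$ with range in $D$ belongs to $R\mathcal A$.

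An *observable* is a symmetric operator $J$ on $D$ with $JR\in\mathcal A$. Every self-adjoint affiliated operator whose domain contains $D$ gives one.

Since $R$ is injective, a measurable operator $B$ is determined by $RB$. We may therefore define
$$E^r=RL^r,\qquad \|RB\|_{E^r}=\|B\|_r,\qquad J(RB)=(JR)B. \tag{1}$$
The Banach space $E^r$ embeds continuously in $L^r$, and $A\mapsto\mathcal T(JA)$ is a bounded functional on $E^1$. The condition $A\in E^r$ expresses that $A$ and $HA$ belong to $L^r$.

### The perturbation

Let $X_1,\dots,X_d$ be strongly commuting self-adjoint operators such that every $G_a=e^{ia\cdot X}$, $a\in\mathbb R^d$, is a symmetry. Put
$$\gamma_a=\operatorname{Ad}_{G_a},\qquad H_a=G_aHG_a^*,\qquad R_a=\gamma_a(R),\qquad \partial_kA=\partial_{a_k}\gamma_a(A)\big|_{a=0}.$$
Our hypotheses on the Hamiltonian and on the state are as follows.

> **(A)** $G_aD\subset D$ for all $a$, and $a\mapsto H_aR$ is continuously differentiable in operator norm.
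>
> **(B$_r$)** $\rho=\rho^*\in E^r$ and $\alpha_t\rho=\rho$ for all $t$. The derivatives $\partial_k\rho$ exist in $L^r$ and belong to $E^r$.

Assume (A) from now on, except in Section 6. Then $D(H_a)=D$, and the *currents* $J_k=-\partial_{a_k}H_a|_{a=0}$ are observables. If $J$ is an observable, so is $J^a=G_aJG_a^*$, and
$$J^a\gamma_a(A)=\gamma_a(JA)\qquad(A\in E^r). \tag{2}$$
Indeed, $R_{\pm a}\in R\mathcal A$, so $J^aR=\gamma_a(JR_{-a})\in\mathcal A$. For $A=RB$, both sides of (2) equal $(J^aR_a)\gamma_a(B)$.

Fix $\varepsilon>0$ and continuous real functions $f_k$ such that
$$g_k(t)=e^{\varepsilon\min(t,0)}f_k(t)$$
is integrable on $(-\infty,0]$. For a field $\Phi\in\mathbb R^d$, define the path $a(t)$ and the instantaneous equilibrium state by
$$a_k(t)=\Phi_k\int_{-\infty}^tg_k(\tau)\,d\tau,\qquad \rho_{\rm int}(t)=\gamma_{a(t)}(\rho).$$

### Results

**Theorem 1 (Kubo formula).**

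(a) The equation $i\dot\psi=H_{a(t)}\psi$ has a unique unitary propagator $U(t,s)$ preserving $D$. It belongs to $\mathcal A$.

(b) Under (B$_r$), the limit $\rho_{\rm full}(t)=\lim_{s\to-\infty}\operatorname{Ad}_{U(t,s)}\rho$ exists in $L^r$. It belongs to $E^r$, and
$$\rho_{\rm full}(t)=\rho_{\rm int}(t)-\sum_k\Phi_k\int_{-\infty}^tg_k(\tau)\operatorname{Ad}_{U(t,\tau)}\gamma_{a(\tau)}(\partial_k\rho)\,d\tau. \tag{3}$$

(c) Under (B$_1$), for every observable $J$ and every $t$, the net current satisfies
$$\mathcal T\big(J^{a(t)}\rho_{\rm full}(t)\big)-\mathcal T(J\rho)=\sum_k\Phi_k\,\sigma_k^\varepsilon[J,\rho](t)+o(|\Phi|)$$
as $\Phi\to0$, where
$$\sigma_k^\varepsilon[J,\rho](t)=-\int_{-\infty}^tg_k(\tau)\,\mathcal T\big(J\,\alpha_{t-\tau}(\partial_k\rho)\big)\,d\tau. \tag{4}$$

For the next result, put $E_*^r=\{A:A,A^*\in E^r\}$ and $[J,A]_\ddagger=JA-(JA^*)^*$.

**Theorem 2 (Liouville equation).** Under (B$_r$), $\rho_{\rm full}$ is the unique function $\varrho:\mathbb R\to E_*^r$ that satisfies, in $L^r$,
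$$\dot\varrho(t)=-i[H_{a(t)},\varrho(t)]_\ddagger,\qquad \lim_{t\to-\infty}\varrho(t)=\rho.$$

The last result uses the mean ergodic theorem [ABHN, §4.3]. For a bounded strongly continuous semigroup $T_u$ on a reflexive Banach space, it says that $\varepsilon\int_0^\infty e^{-\varepsilon u}T_u\,du$ converges strongly as $\varepsilon\downarrow0$. The limit is the projection onto the kernel of the generator along the closure of its range. On $L^q$ with $1<q<\infty$, both $\alpha_u$ and $\alpha_{-u}$ therefore give the same projection $\Pi$.

**Theorem 3 (adiabatic limit).** Let $f_k\equiv1$, and fix $t\in\mathbb R$.

(a) Let $1<p<\infty$ and $1/p+1/q=1$. Assume (B$_1$) and (B$_p$). Suppose the observable $J$ agrees on $D$ with $\mathcal LQ$, where $Q$ is in the domain of $\mathcal L$ in $L^q$. Then
$$\lim_{\varepsilon\downarrow0}\sigma_k^\varepsilon[J,\rho](t)=-\mathcal T\big((Q-\Pi Q)\,\partial_k\rho\big). \tag{5}$$

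(b) If a spectral projection $P$ of $H$ satisfies (B$_2$), then it satisfies (B$_1$), and
$$\lim_{\varepsilon\downarrow0}\sigma_k^\varepsilon[J_j,P](t)=-i\,\mathcal T\big(P[\partial_kP,\partial_jP]\big). \tag{6}$$

**Comparison with the printed formulas.** The statement of [DL, Theorem 2.3.3] has the prefactor $-i$ where (4) has $-1$. This is a misprint: $\partial_k$ already contains the factor $i$, and the last line of their proof is exactly (4). The same factor recurs in their Corollary 2.3.4 and Theorem 2.4.1. Those two statements also use $(\varepsilon+\mathcal L)^{-1}$ for the Laplace transform of $\alpha_u$, which should be $(\varepsilon-\mathcal L)^{-1}$. We state the corrected formulas. Formula (6) is as printed in [DL].

## 3. Proof of the Kubo formula

### 3.1. From vectors to operators

**Lemma 4.**

(a) Let $S_n\to S$ strongly in $\mathcal A$, and let $W_n\to W$ strongly, where $W_n,W$ are symmetries. For every $B\in L^r$, we have $S_nB\to SB$ and $\operatorname{Ad}_{W_n}B\to\operatorname{Ad}_WB$ in $L^r$.

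(b) If a symmetry $W$ is bounded on $D$, then $\operatorname{Ad}_W$ has norm at most $\|W\|_D$ on $E^r$. If such symmetries satisfy $W_n\to W$ strongly on $D$, then $\operatorname{Ad}_{W_n}\to\operatorname{Ad}_W$ strongly on $E^r$.

*Proof.* (a) By uniform boundedness and density, we may take $B=e$, a projection of finite trace. Put $e_n=W_neW_n^*$ and $e'=WeW^*$. By $\sigma$-weak continuity,
$$\|(S_n-S)e\|_2^2=\mathcal T\big((S_n-S)^*(S_n-S)e\big)\to0,$$
$$\|e_n-e'\|_2^2=2\mathcal T(e)-2\mathcal T(e_ne')\to0.$$
Both differences are bounded in operator norm and have right supports of trace at most $2\mathcal T(e)$. Hölder's inequality gives convergence in every $L^r$.

(b) We have $\operatorname{Ad}_W(RB)=RS_W\operatorname{Ad}_W(B)$, where
$$S_W=(H+i)WRW^*\in\mathcal A,\qquad \|S_W\|=\|W\|_D.$$
This proves the bound. Strong convergence on $D$ implies that $W_n$, $W_n^*$ and $S_{W_n}$ converge strongly on $\mathcal H$ to $W$, $W^*$ and $S_W$. Apply (a). ∎

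### 3.2. Kicks

By (A), there is a constant $c$ such that
$$\|G_b\|_D=\|(H_{-b}+i)R\|\le1+c|b|\qquad(|b|\le1).$$
Writing $G_b=(G_{b/m})^m$ with $m$ large gives
$$\|G_b\|_D\le e^{c|b|}\qquad(b\in\mathbb R^d). \tag{7}$$

Let $b(\tau)$ be a right-continuous step path in $\mathbb R^d$. Its propagator $U_b(t,s)\in\mathcal A$ is, for $s\le t$, a finite ordered product of exponentials $e^{-iuH_{b(\tau)}}$. We set $U_b(s,t)=U_b(t,s)^*$.

The operator $G_{b(t)}^*U_b(t,s)G_{b(s)}$ is an alternating product of free evolutions $e^{-iuH}$ and *kicks* $G_{\pm\Delta b}$, one for each jump $\Delta b$. Free evolutions are isometric on $D$. Hence (7) gives
$$\|G_{b(t)}^*U_b(t,s)G_{b(s)}\|_D\le e^{c\operatorname{Var}(b)}, \tag{8}$$
where $\operatorname{Var}(b)$ is the variation between $s$ and $t$.

Let $b'$ be another step path and let $\psi\in D$. Away from the jumps, the continuous function $\tau\mapsto U_b(t,\tau)U_{b'}(\tau,s)\psi$ has derivative
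$$iU_b(t,\tau)\big(H_{b(\tau)}-H_{b'(\tau)}\big)U_{b'}(\tau,s)\psi.$$
Integrating and using (A), (7) and (8), we obtain
$$\|(U_b(t,s)-U_{b'}(t,s))\psi\|\le C\|\psi\|_D\left|\int_s^t|b(\tau)-b'(\tau)|\,d\tau\right|. \tag{9}$$
The constant $C$ is uniform over paths whose sizes and variations between $s$ and $t$ obey a fixed bound.

Now take $a^n(\tau)=a(\lfloor n\tau\rfloor/n)$ and $U_n=U_{a^n}$. By (9) and the density of $D$, the operators $U_n(t,s)$ converge strongly, locally uniformly in $(t,s)$. So do their adjoints $U_n(s,t)$. The limit $U(t,s)\in\mathcal A$ is therefore unitary, jointly strongly continuous, and satisfies $U(t,\tau)U(\tau,s)=U(t,s)$.

Define
$$V(t,s)=G_{a(t)}^*U(t,s)G_{a(s)},\qquad \ell(t,s)=\left|\int_s^t|\dot a(\tau)|\,d\tau\right|.$$

**Lemma 5.**

(i) $V(t,s)D\subset D$ and $\|V(t,s)\|_D\le e^{c\ell(t,s)}$.

(ii) In the strong operator topology of $D$, $V(t,s)$ is continuous in $s$ and tends to $e^{-i(t-s)H}$ as $\Phi\to0$.

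(iii) For $\psi\in D$, we have $h^{-1}(U(t+h,t)-1)\psi\to-iH_{a(t)}\psi$ in $\mathcal H$ as $h\to0$.

*Proof.* Suppose that $\psi_n\to\psi$ in $\mathcal H$ and $m=\limsup\|\psi_n\|_D<\infty$. By weak compactness, $\psi\in D$, the convergence holds weakly in $D$, and $\|\psi\|_D\le m$. If also $m\le\|\psi\|_D$, the convergence holds in norm in the Hilbert space $D$.

The first of these observations and (8) give (i).

Passing to the limit in (9) gives, for every constant $b$,
$$\|(U(t,s)-e^{-i(t-s)H_b})\psi\|\le C\|\psi\|_D\left|\int_s^t|a(\tau)-b|\,d\tau\right|.$$
With $b=a(s)$, the right side is $O(|t-s|^2)$. This proves (iii).

With $b=0$, we get $V(t,s)\psi\to e^{-i(t-s)H}\psi$ in $\mathcal H$ as $\Phi\to0$. The bound in (i) tends to $1$, and $e^{-i(t-s)H}$ is isometric on $D$. The second observation therefore gives convergence in $D$.

For the same reason, $V(s,s')\to1$ strongly on $D$ as $s'\to s$. The identity $V(t,s')=V(t,s)V(s,s')$ completes (ii). ∎

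By (i) and (iii), $U(t,s)\psi$ is a $D$-valued solution of the Schrödinger equation for each $\psi\in D$. The difference of two solutions has constant norm because $H_{a(t)}$ is symmetric. This proves Theorem 1(a).

### 3.3. The telescoping sum

Assume (B$_r$). The partial derivatives of $b\mapsto\gamma_b\rho$ are $\gamma_b\partial_k\rho$, and they are continuous by Lemma 4(a). Thus $\rho_{\rm int}$ is $C^1$ in $L^r$, with
$$\dot\rho_{\rm int}(\tau)=\sum_k\Phi_kg_k(\tau)\gamma_{a(\tau)}(\partial_k\rho).$$

The state $\gamma_b\rho$ is stationary for $H_b$. Consequently,
$$\tau\longmapsto\operatorname{Ad}_{U_n(t,\tau)}\gamma_{a^n(\tau)}\rho$$
is constant between kicks. Its jump at $j/n$ is
$$\operatorname{Ad}_{U_n(t,j/n)}\big(\rho_{\rm int}(j/n)-\rho_{\rm int}((j-1)/n)\big).$$
Summing the jumps in $(s,t]$ gives
$$\gamma_{a^n(t)}\rho-\operatorname{Ad}_{U_n(t,s)}\gamma_{a^n(s)}\rho
=\int_{\lfloor ns\rfloor/n}^{\lfloor nt\rfloor/n}\operatorname{Ad}_{U_n(t,\lceil n\tau\rceil/n)}\dot\rho_{\rm int}(\tau)\,d\tau.$$
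Let $n\to\infty$. Lemma 4(a) and dominated convergence yield
$$\rho_{\rm int}(t)-\operatorname{Ad}_{U(t,s)}\rho_{\rm int}(s)=\int_s^t\operatorname{Ad}_{U(t,\tau)}\dot\rho_{\rm int}(\tau)\,d\tau.$$

Now let $s\to-\infty$. The function $\|\dot\rho_{\rm int}\|_r$ is integrable at $-\infty$, we have $\rho_{\rm int}(s)\to\rho$, and $\operatorname{Ad}_{U(t,s)}$ is isometric. Hence $\rho_{\rm full}(t)$ exists and satisfies (3).

### 3.4. The weak-field limit

Applying $\gamma_{-a(t)}$ to (3) gives
$$\gamma_{-a(t)}\rho_{\rm full}(t)-\rho=-\sum_k\Phi_k\int_{-\infty}^tg_k(\tau)\operatorname{Ad}_{V(t,\tau)}(\partial_k\rho)\,d\tau. \tag{10}$$
By Lemmas 4(b) and 5, the $k$-th integrand is continuous in $E^r$. Its norm there is at most
$$|g_k(\tau)|\,e^{c\ell(t,-\infty)}\|\partial_k\rho\|_{E^r},\qquad\text{where }\ell(t,-\infty)=O(|\Phi|).$$
So (10) holds in $E^r$. Since $\gamma_{a(t)}$ preserves $E^r$, this completes Theorem 1(b).

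The same lemmas give $\operatorname{Ad}_{V(t,\tau)}\partial_k\rho\to\alpha_{t-\tau}\partial_k\rho$ in $E^r$ as $\Phi\to0$. By dominated convergence,
$$\gamma_{-a(t)}\rho_{\rm full}(t)-\rho=-\sum_k\Phi_k\int_{-\infty}^tg_k(\tau)\alpha_{t-\tau}(\partial_k\rho)\,d\tau+o(|\Phi|)\quad\text{in }E^r.$$
Take $r=1$ and apply the bounded functional $A\mapsto\mathcal T(JA)$. By (2), the left side becomes the net current. This proves Theorem 1(c). ∎

## 4. The Liouville equation

Let $A\in E_*^r$ and $U_h=U(t+h,t)$. Then
$$\operatorname{Ad}_{U_h}A-A=(U_h-1)A+U_h\big((U_h-1)A^*\big)^*.$$
By Lemma 5(iii), $h^{-1}(U_h-1)R\to-iH_{a(t)}R$ strongly. Lemma 4(a) therefore gives
$$\operatorname{Ad}_{U(t+h,t)}A=A-ih[H_{a(t)},A]_\ddagger+o(h)\quad\text{in }L^r. \tag{11}$$

Thus an $E_*^r$-valued function $\varrho$ solves the differential equation of Theorem 2 if and only if, at every $t$,
$$\|\varrho(t+h)-\operatorname{Ad}_{U(t+h,t)}\varrho(t)\|_r=o(h).$$
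By isometry, this says that $\operatorname{Ad}_{U(0,t)}\varrho(t)$ has derivative zero. It is therefore equivalent to
$$\varrho(t)=\operatorname{Ad}_{U(t,s)}\varrho(s)\qquad\text{for all }s,t.$$

The function $\rho_{\rm full}$ has this property by definition. It is self-adjoint and $E^r$-valued, and it tends to $\rho$ at $-\infty$ by (3). Conversely, for any solution with that initial value, letting $s\to-\infty$ gives $\varrho=\rho_{\rm full}$. This proves Theorem 2. ∎

Taking $\Phi=0$ in (11) also shows that $E_*^r\subset D(\mathcal L)$ and
$$\mathcal LA=-i[H,A]_\ddagger\qquad(A\in E_*^r). \tag{12}$$

## 5. The adiabatic limit

The function $F(u)=\mathcal T(J\alpha_u\partial_k\rho)$ is bounded and continuous by Lemma 4(b). For fixed $t$, replacing $e^{\varepsilon\min(\tau,0)}$ by $e^{\varepsilon\tau}$ changes (4) by $O(\varepsilon)$. The modified coefficient is
$$\widetilde\sigma_k^\varepsilon(t)=-e^{\varepsilon t}\int_0^\infty e^{-\varepsilon u}f_k(t-u)F(u)\,du. \tag{13}$$

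If $f_k(\tau)=\int e^{i\omega\tau}\,d\mu(\omega)$ for a finite complex measure $\mu$, Fubini's theorem gives
$$\widetilde\sigma_k^\varepsilon(t)=-e^{\varepsilon t}\int e^{i\omega t}\,\mathcal T\big(J(\varepsilon+i\omega-\mathcal L)^{-1}\partial_k\rho\big)\,d\mu(\omega).$$
Here the Laplace integral defining the resolvent converges in $E^1$. This contains both cases of [DL, Corollary 2.3.4].

### Proof of Theorem 3(a)

We use the assumption on $J$ only through the identity
$$F(u)=\mathcal T\big((\mathcal LQ)\,\alpha_u\partial_k\rho\big). \tag{14}$$
By invariance of the trace, the right side equals $\mathcal T\big(\alpha_{-u}(\mathcal LQ)\,\partial_k\rho\big)$. Integration by parts and the mean ergodic theorem give
$$\int_0^\infty e^{-\varepsilon u}\alpha_{-u}(\mathcal LQ)\,du
=Q-\varepsilon\int_0^\infty e^{-\varepsilon u}\alpha_{-u}Q\,du\longrightarrow Q-\Pi Q$$
in $L^q$. Pairing with $\partial_k\rho\in L^p$ and using (13) proves (5). ∎

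### Proof of Theorem 3(b)

Differentiate $\gamma_aP=(\gamma_aP)^2$, using the bounded product $L^2\times L^2\to L^1$. The derivative exists in $L^1$, and
$$\partial_kP=P\,\partial_kP+(\partial_kP)P.$$
Since $E^2L^2\subset E^1$, this identity and $P=P^2$ give (B$_1$). The identity also gives $P(\partial_kP)P=0$. Hence $Z=\alpha_u\partial_kP$ satisfies $Z=[P,[P,Z]]$.

We verify (14) for $J=J_j$ and $Q=i[\partial_jP,P]$.

For any observable $J$, symmetry means $(JR)^*R=R^*(JR)$. Thus, for $A=RB$ and $A'=RB'$, with $B,B',C$ measurable, definition (1) gives
$$J(AC)=(JA)C,\qquad (JA)^*A'=A^*(JA'). \tag{15}$$

The function $R_a=R\big((H_a+i)R\big)^{-1}$ has $j$-th derivative $R(J_jR)$ at $a=0$, in operator norm. Differentiating $[R_a,\gamma_aP]=0$ in $L^2$ gives
$$[R(J_jR),P]=[\partial_jP,R].$$
By (15), $PR=RP$ and $HR=1-iR$, the two sides equal $R[J_j,P]_\ddagger R$ and $R[H,\partial_jP]_\ddagger R$, respectively. Both $R$ and $R^*$ are injective, so we may cancel the outer factors. Using (12), we obtain
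$$[J_j,P]_\ddagger=i\mathcal L(\partial_jP).$$

Put $Y=[P,Z]\in E^1\cap E^2$, so that $Z=PY-YP$. By (15) and cyclicity,
$$\begin{aligned}
\mathcal T(J_jZ)&=\mathcal T\big((J_jP)Y\big)-\mathcal T\big(P(J_jY)\big)
=\mathcal T\big([J_j,P]_\ddagger Y\big)\\
&=i\,\mathcal T\big([\mathcal L\partial_jP,P]Z\big)
=\mathcal T\big((\mathcal LQ)Z\big).
\end{aligned}$$
This is (14), so (5) applies with $p=q=2$.

The self-adjoint operator $\Pi\partial_jP$ is invariant under $\alpha_t$. Its spectral projections therefore commute with every $e^{itH}$, and hence with $P$. Thus $\Pi Q=i[\Pi\partial_jP,P]=0$. The limit in (5) is
$$-i\,\mathcal T\big([\partial_jP,P]\,\partial_kP\big)=-i\,\mathcal T\big(P[\partial_kP,\partial_jP]\big).$$
This proves (6). ∎

## 6. The hypotheses of De Nittis and Lein imply ours

Hypotheses 1–4 of [DL] give the algebra, Hamiltonian, generators and switching of Section 2. Their current-type observables are self-adjoint affiliated operators with domain containing $D$, so they are observables in our sense.

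Their regularity exponents and Liouvillians are defined for finite indices, so their Theorem 2.4.1 concerns $1<p,q<\infty$. Their projection $\mathscr P_H^{(q)\perp}$ is the strong limit of $\mathcal L(\mathcal L-\varepsilon)^{-1}$, which is $1-\Pi$.

It remains to treat Hypotheses 5 and 6.

### Hypothesis 5 implies (A)

The localizing domain $\mathcal D_c$ of [DL] is invariant under the $X_k$ and consists of analytic vectors for each of them [DL, Remark 3.4.7]. Put $\mathcal C=\mathcal D_c\cap D$. Hypothesis 5 includes the following conditions:

- $\mathcal C$ is a core for $H$, with $X_k\mathcal C\subset\mathcal C$ and $H\mathcal C\subset\mathcal D_c$.
- On $\mathcal C$, the commutators $J_\kappa=(-1)^{|\kappa|}\operatorname{ad}_X^\kappa H$, where $\operatorname{ad}_{X_k}=i[X_k,\cdot\,]$, are $H$-bounded and vanish for $|\kappa|>N$.

Define the polynomial
$$K(a)=\sum_{|\kappa|\le N}\frac{(-a)^\kappa}{\kappa!}J_\kappa.$$
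Fix $a$ and put $Y=a\cdot X$. By the definition of the commutators, $He^{-isY}=e^{-isY}K(sa)$ holds on $\mathcal C$ as an identity of formal power series in $s$. For $\varphi,\psi\in\mathcal C$, the functions
$$s\mapsto\langle H\psi,e^{-isY}\varphi\rangle,\qquad s\mapsto\langle e^{isY}\psi,K(sa)\varphi\rangle$$
therefore have the same Taylor series at zero.

By the joint spectral theorem, $\varphi,\psi\in D(e^{\delta|Y|})$ for some $\delta>0$. Both functions are thus real analytic on $\mathbb R$, and so they coincide.

Set $s=1$. Since $\mathcal C$ is a core for the self-adjoint operator $H$, we obtain
$$G_{-a}\varphi\in D,\qquad HG_{-a}\varphi=G_{-a}K(a)\varphi.$$
This extends to all $\varphi\in D$, because $H$ is closed and $K(a)$ is $H$-bounded. Hence $G_aD\subset D$ for every $a$, and $H_aR=K(a)R$ is a polynomial with bounded coefficients. This proves (A) and identifies our currents with theirs.

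### The products agree, and Hypothesis 6 implies (B$_1$) and (B$_p$)

In [DL], the product $JA$ is the closure of the composition $J\circ A$, provided that this composition is closable and has a $\mathcal T$-dense domain. A subspace is $\mathcal T$-dense if it contains ranges of projections in $\mathcal A$ whose complements have arbitrarily small trace. We use the basic fact that closed affiliated operators agreeing on a $\mathcal T$-dense subspace are equal [T, Chapter I, Proposition 12].

Suppose that $A$ and $H_aA$ belong to $L^r$ in their sense. Then $A$ and $R_a(H_aA+iA)$ agree on a $\mathcal T$-dense subspace. They are therefore equal, and $A\in E^r$.

Conversely, let $A=RB\in E^r$, and let $J$ be closed and affiliated with $D\subset D(J)$. Put $C=(JR)B$. Then $J\circ A$ agrees with $C$ on the $\mathcal T$-dense subspace $D(B)$.

To check closability, let $S=(1+|A|)^{-1}$. Its range is $D(A)$, and $AS$ is bounded. The compositions $J\circ(AS)$ and $C\circ S$ are closed and affiliated. They agree on the $\mathcal T$-dense subspace $D(B\circ S)$, so they are equal. It follows that $J\circ A\subset C$. By the same uniqueness fact, the closure of $J\circ A$ is $C$.

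Thus their products agree with (1), and their domains $\mathfrak D^{00}_{H_a,r}$ all equal $E_*^r$. Hypothesis 6 requires an invariant positive $\rho$ that is differentiable in $L^r$, with $\rho,\partial_k\rho\in\mathfrak D^{00}_{H,r}$ for $r=1,p$. It therefore implies (B$_1$) and (B$_p$).

Theorems 1–3 consequently contain all four main theorems of [DL], with the misprints noted in Section 2 corrected.
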